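\documentclass[12pt,twoside]{article}

\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The exact error of optimal series expansions of the multiparameter fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We find the exact asymptotics of the smallest uniform error of a truncated series expansion of the multiparameter fractional Brownian motion. The result holds for every Hurst parameter and every compact set of positive volume. Under a weak condition on the boundary we obtain three terms of the asymptotics, and show that the optimal error has a Gumbel limit law. On the ball, Malyarenko's expansion, suitably ordered, attains the exact constant, and an explicit modification of it attains all three terms. \textbf{Keywords}: fractional Brownian motion; series expansion; approximation numbers; Pickands constant; Bessel functions.
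\end{abstract}

\section{Introduction}

Let $N\geq 1$ and $H\in(0,1)$. The \emph{multiparameter fractional Brownian motion} is the continuous centred Gaussian field $\xi$ on $\R^N$ determined by
\[
\xi(0)=0,\qquad \E(\xi(x)-\xi(y))^2=|x-y|^{2H}.
\]
Fix a compact set $D\subset\R^N$ of volume $|D|>0$, and write $\|f\|_D=\sup_D|f|$. A \emph{representation} of $\xi$ on $D$ is an almost surely uniformly convergent series $\sum_{j\geq1}f_j\xi_j$ whose sum has the law of $\xi$, where $f_j\in C(D)$ and the $\xi_j$ are independent standard normal variables. Its \emph{tails} are $R_p=\sum_{j\geq p}f_j\xi_j$. The \emph{$l$-approximation numbers} \cite{LL} are
\[
l_p=\inf\left(\E\|R_p\|_D^2\right)^{1/2},
\]
with the infimum over all representations.

On balls and cubes, $l_p$ lies between two constant multiples of $p^{-H/N}(\log p)^{1/2}$. For the Brownian motion this is due to Maiorov and Wasilkowski \cite{MW}, for $N=1$ to K\"uhn and Linde \cite{KL}, and in general to Ayache and Linde \cite{AL}. A representation with an error of this order is called \emph{rate optimal}. For $N=1$, such representations were given by Ayache and Taqqu \cite{AT} and by Dzhaparidze and van Zanten \cite{DvZ1,DvZ2}; see also \cite{LP,Nd}. For general $N$, Ayache and Linde used wavelets, and Malyarenko \cite{Mal} used Bessel functions on the ball.

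These results leave a constant factor undetermined. Exact constants are known for methods based on point values. Ritter \cite{Rit} found the optimal error $(\log p/(2p))^{1/2}$ for the Brownian motion, and H\"usler, Piterbarg and Seleznjev \cite{HPS} proved Gumbel limit laws for piecewise linear interpolation. To our knowledge, the existence of the limit of $l_p\,p^{H/N}(\log p)^{-1/2}$ has not been established, even for the Brownian motion. We compute this limit, together with the next two terms.

We need some notation. Let $\omega$ be the volume of the unit ball $\mathcal{B}\subset\R^N$, and let $\gamma$ be Euler's constant. The \emph{Pickands constant} is
\[
\mathcal{H}=\lim_{L\to\infty}L^{-N}\,\E\max_{x\in[0,L]^N}\exp\left(\sqrt2\,\xi(x)-|x|^{2H}\right)\in(0,\infty).
\]
Put
\[
K=\frac{\Gamma(H+N/2)}{\pi^{2H}\Gamma(1-H)\Gamma(N/2)},\qquad
\sigma_p=\sqrt{\frac K2}\left(\frac{\omega|D|}{p}\right)^{H/N},
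\]
and, for large $p$, define $b_p>0$ by
\begin{equation}\label{bp}
\frac{b_p^2}{2}=\log p+\frac{N-H}{2H}\log(2\log p)+\log\frac{\sqrt{2/\pi}\,\mathcal{H}}{\omega K^{N/(2H)}}.
\end{equation}

\begin{theorem}\label{th1}
For every real $t$,
\begin{equation}\label{lower}
\limsup_{p\to\infty}\ \sup\ \Prob\Bigl\{\Bigl\|\xi-\sum_{j<p}f_j\zeta_j\Bigr\|_D\leq\sigma_p\Bigl(b_p+\frac t{b_p}\Bigr)\Bigr\}\leq\exp(-e^{-t}),
\end{equation}
where the supremum is over all $f_j\in C(D)$ and all centred $\zeta_j$ that are jointly Gaussian with $\xi$. Moreover, $l_p\geq\sigma_p\bigl(b_p+(\gamma+o(1))/b_p\bigr)$.
\end{theorem}

These bounds are attained by one series, which does not depend on $p$. Denote the $\varepsilon$-neighbourhood of $D$ by $D^\varepsilon$, and write $a_p\sim a'_p$ if $a_p/a'_p\to1$.

\begin{theorem}\label{th2}
There is a representation of $\xi$ on $D$ whose tails satisfy
\begin{equation}\label{first}
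\left(\E\|R_p\|_D^2\right)^{1/2}\sim l_p\sim\sqrt K\left(\frac{\omega|D|}{p}\right)^{H/N}\sqrt{\log p}.
\end{equation}
Suppose in addition that
\begin{equation}\label{boundary}
|D^\varepsilon\setminus D|=o\bigl(1/\log(1/\varepsilon)\bigr),\qquad\varepsilon\to0.
\end{equation}
Then both $l_p$ and $(\E\|R_p\|_D^2)^{1/2}$ are equal to
\begin{equation}\label{third}
\sigma_p\left(b_p+\frac{\gamma+o(1)}{b_p}\right),
\end{equation}
and, for every real $t$,
\begin{equation}\label{gumbel}
\lim_{p\to\infty}\Prob\bigl\{\|R_p\|_D\leq\sigma_p(b_p+t/b_p)\bigr\}=\exp(-e^{-t}).
\end{equation}
\end{theorem}

Condition \eqref{boundary} holds whenever $\partial D$ has upper Minkowski dimension less than $N$, in particular for balls and cubes.

On the ball there is an explicit optimal series. Let $J_\nu$ be the \emph{Bessel function} of the first kind, and put
\[
g_m(u)=\Gamma(N/2)(2/u)^{N/2-1}J_{m+N/2-1}(u),\qquad\nu_m=|m-1|-H,\qquad m\geq0.
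\]
Let $j_{m1}<j_{m2}<\dots$ be the positive zeros of $J_{\nu_m}$. Let $S^l_m$, $1\leq l\leq h(m,N)$, be the real orthonormal \emph{spherical harmonics} of degree $m$; for $N=1$ only $m=0,1$ occur. Put
\[
c=\frac{2^{2H-1}H\,\Gamma(H+N/2)}{\pi^{N/2}\Gamma(1-H)},\qquad
w_{mn}=\frac{2}{j_{mn}J^2_{\nu_m+1}(j_{mn})},\qquad
\tau_{mn}=N\omega\sqrt{\frac{c\,w_{mn}}{j_{mn}^{1+2H}}}.
\]
Up to the signs of its terms, the representation on $\mathcal{B}$ found in \cite[Theorem~1]{Mal} is
\begin{equation}\label{mal}
\xi(x)=\sum_{m,n,l}\tau_{mn}\bigl[g_m(j_{mn}|x|)-\delta^0_m\bigr]S^l_m(x/|x|)\,\xi^l_{mn},
\end{equation}
with Kronecker's $\delta^0_m$ and independent standard normal $\xi^l_{mn}$. We shall also use a modification of its radial terms. Write
\[
e_n(x)=g_0(j_{0n}|x|),\qquad\theta_n=\sum_{k\geq n}\tau_{0k}^2,\qquad\bar e_n=\frac1{\theta_n}\sum_{k\geq n}\tau_{0k}^2e_k.
\]
The \emph{recentred series} is obtained from \eqref{mal} by replacing the terms with $m=0$ by
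\begin{equation}\label{recentred}
\frac1{\sqrt{N\omega}}\left[\sqrt{\theta_1}\,(\bar e_1-1)\zeta_0+\sum_{n\geq1}\tau_{0n}\sqrt{\frac{\theta_{n+1}}{\theta_n}}\,(e_n-\bar e_{n+1})\zeta_n\right].
\end{equation}
Here the $\zeta_n$ are standard normal, and independent of each other and of the remaining terms. The term with $\zeta_0$ comes first, and the term with $\zeta_n$ takes the place of the term with $\xi^1_{0n}$.

\begin{theorem}\label{th3}
Let $D=\mathcal{B}$, and arrange the terms of \eqref{mal} in increasing order of $j_{mn}$. Then the tails satisfy \eqref{first}. The recentred series is also a representation of $\xi$, and its tails satisfy \eqref{first}, \eqref{third} and \eqref{gumbel}.
\end{theorem}

Sections~\ref{s1}, \ref{s2} and \ref{s3} contain the proofs of Theorems~\ref{th1}, \ref{th2} and \ref{th3}, respectively.

\section{Proof of Theorem~\ref{th1}}\label{s1}

Throughout, $C$ denotes constants that may change from line to line and do not depend on $p$ or on the approximation. All Gaussian fields are centred and continuous. If $E$ is a closed subspace of a Gaussian Hilbert space, then $P_E$ is the orthogonal projection onto $E$ and $P_E^\perp=1-P_E$. Projections act on fields value by value. We use three classical facts; see \cite{Lif} for the first two.

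\smallskip
\noindent\textbf{(A)} \emph{Anderson's inequality.} If the covariance of $X'$ minus that of $X$ is nonnegative definite, then $\|X\|_D$ is stochastically at most $\|X'\|_D$. In particular, projecting a field decreases its norm stochastically.

\smallskip
\noindent\textbf{(B)} \emph{The inequalities of Borell and Dudley.} If $\Var X\leq s^2$ on a set $A$, then $\Prob\{\|X\|_A>\E\|X\|_A+u\}\leq e^{-u^2/(2s^2)}$. If also $\Var(X(x)-X(y))\leq C|x-y|^{2H}$ and $A$ has diameter $d$, then $\E\|X\|_A\leq Cs\sqrt{\log(2+d^H/s)}$.

\smallskip
\noindent\textbf{(C)} \emph{Pickands' theorem} \cite[Section~7]{Pit}. Let $Z$ be stationary, with a spectral density and with covariance $1-a'|x|^{2H}+o(|x|^{2H})$ near zero. For every fixed cube $Q$, as $u\to\infty$,
\[
\Prob\{\|Z\|_Q>u\}\sim|Q|(a')^{N/(2H)}\Psi(u),\qquad\Psi(u)=\sqrt{2/\pi}\,\mathcal{H}\,u^{N/H-1}e^{-u^2/2}.
\]
This is twice the usual one-sided asymptotics. The probability of exceeding the level in both directions is negligible, by (B) applied to $Z(x)-Z(y)$, whose variance on $Q\times Q$ is bounded away from $4$.

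\smallskip
The field $\xi$ has spectral density $\varphi(k)=c|k|^{-N-2H}$ \cite[Lemma~1]{Mal}, that is,
\[
\xi(x)=\int(e^{i(k,x)}-1)\sqrt{\varphi(k)}\,d\hat W(k),
\]
where $\hat W$ is the Fourier transform of real white noise. Put
\[
\sigma^2(\Lambda)=\int_{|k|>\Lambda}\varphi(k)\,dk=\frac K2\Bigl(\frac{2\pi}{\Lambda}\Bigr)^{2H},\qquad
\Lambda_p=2\pi\Bigl(\frac p{\omega|D|}\Bigr)^{1/N},\qquad a=\frac1{2\sigma^2(1)}.
\]
Then $\sigma(\Lambda_p)=\sigma_p$, and \eqref{bp} gives, for fixed $t$,
\begin{equation}\label{level}
\Lambda_p^N|D|\,a^{N/(2H)}\,\Psi(b_p+t/b_p)\to e^{-t}.
\end{equation}

The following lemma is the argument of Berezin, Li and Yau \cite{LY} in our setting.

\begin{lemma}\label{trace}
Let $G$ be a stationary field with spectral density $\varphi_G$, let $\Omega$ be compact, and let $\dim E\leq p$. For every $\theta\geq0$,
\[
\int_\Omega\Var P_EG(x)\,dx\leq(2\pi)^Np\,\theta+|\Omega|\int(\varphi_G(k)-\theta)_+\,dk.
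\]
\end{lemma}

\begin{proof}
Define $Ag=\int_\Omega g(x)G(x)\,dx$ for $g\in L^2(\Omega)$. The left hand side is the squared Hilbert--Schmidt norm of $P_EA$, an operator of rank at most $p$. So there are at most $p$ orthonormal functions $g_j$ such that it does not exceed $\sum_j\E(Ag_j)^2=\int\varphi_G\sum_j|\hat g_j|^2$, where $\hat g(k)=\int g(x)e^{i(k,x)}dx$. By the inequality of Bessel and the identity of Plancherel, $\sum_j|\hat g_j|^2\leq|\Omega|$ and $\int\sum_j|\hat g_j|^2\leq(2\pi)^Np$. Now use $\varphi_G\leq\theta+(\varphi_G-\theta)_+$.
\end{proof}

Lemma~\ref{trace} controls the variance of the error on average only, and says nothing about its correlations. We deal with this by testing the error at the rare high peaks of the finest component of $\xi$. These peaks are spread uniformly, so the average variance is all that matters. They are also so sparse that the rest of the error takes almost independent values at them.

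\medskip
\noindent\emph{Step 1: decomposition.}
Let $\mathcal{G}$ be the closed span of the values of $\xi$, and let $E$ be the projection onto $\mathcal{G}$ of the span of $\zeta_1,\dots,\zeta_{p-1}$. Projecting $\xi-\sum f_j\zeta_j$ onto $\mathcal{G}\ominus E$ gives $P_E^\perp\xi$. By (A), it suffices to prove \eqref{lower} for the fields $P_E^\perp\xi$ with $E\subset\mathcal{G}$ and $\dim E<p$. Their laws do not depend on how $\xi$ is realised.

Write $b=b_p$ and $w=\log b$. Note that $e^{-\varepsilon w^2}$ decays faster than every power of $b$. We pass to the field $\xi^*(x)=\xi(x/\Lambda_p)/\sigma_p$ on $\Omega=\Lambda_pD$. Its spectral density is $\varphi^*=2a\varphi$, and
\[
\int_{|k|>1}\varphi^*=1,\qquad\Var(\xi^*(x)-\xi^*(y))=2a|x-y|^{2H},\qquad(2\pi)^Np=\omega|\Omega|.
\]

We use a standard finite range decomposition. Take a smooth radial function $\psi\geq0$, $\psi\not\equiv0$, supported in $\{|x|\leq1/2\}$. By homogeneity it can be normalised so that $\varphi_\infty=\varphi^*$, where
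\[
\varphi_\rho(k)=\int_0^\rho s^{N+2H-1}\hat\psi(sk)^2\,ds.
\]
We have $\varphi_\rho\leq C\rho^{N+2H}$. The stationary field with density $\varphi_\rho$ has the law of $\sqrt v\rho^HZ(x/\rho)$, for a fixed constant $v$ and a fixed field $Z$ of unit variance. The covariance of $Z$ is a mixture of dilations of $\psi*\psi$ and vanishes for $|x|\geq1$. Near zero it equals $1-(a/v)|x|^{2H}+O(|x|^2)$, because $\varphi^*-\varphi_1$ has a finite second moment.

Choose $\rho$ by $v\rho^{2H}=w^2/b^2$, and put $\varepsilon=b^{-3/N}$. Realise $\xi^*$ as
\[
\xi^*=\xi_0+U-U(0)+V-V(0),
\]
where $\xi_0$, $U$ and $V$ are independent. The field $V=(w/b)Z(\cdot/\rho)$ has density $\varphi_\rho$, the field $U$ is stationary with density $\varphi_U=(\varphi^*-\varphi_\rho)\ind_{|k|>\varepsilon}$, and $\xi_0$ carries the rest of the spectrum.

Let $\mathcal{G}_0,\mathcal{G}_U,\mathcal{G}_V$ be the Gaussian spaces of these three fields. Let $E_U$ be spanned by $U(0)$ and the projection of $E$ onto $\mathcal{G}_U$, and define $E_V$ likewise. Both have dimension at most $p$, and $E\subset\mathcal{G}_0\oplus E_U\oplus E_V$. By (A) it suffices to bound
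\begin{equation}\label{goal}
\Prob\{\|U_1+V-V_1\|_\Omega\leq b+t/b\},\qquad U_1=P_{E_U}^\perp U,\quad V_1=P_{E_V}V.
\end{equation}
Put
\[
\begin{gathered}
u(x)=\Var U_1(x),\qquad\delta(x)=5w\sqrt{\Var V_1(x)}+b^{-2},\\
z(x)=\frac{b^2}{2}(u(x)-1)+\frac{w^2}{2}-b\,\delta(x).
\end{gathered}
\]
Since $\Var U\leq b^6$ and $\Var V=w^2/b^2$, for large $p$ we have $1+z\leq b^8$ and $b\delta\leq6w^2$.

Apply Lemma~\ref{trace} to $U$, with $\theta$ equal to the value of $\varphi^*$ on the unit sphere. It shows that the average of $\Var P_{E_U}U$ over $\Omega$ is at most $\int_{\varepsilon<|k|<1}\varphi^*+\omega\theta\varepsilon^N$. As $\Var U\geq\int_{|k|>\varepsilon}\varphi^*-w^2/b^2$, the average of $u$ is at least $1-w^2/b^2-Cb^{-3}$.

Apply the lemma to $V$, with $\theta=\sup\varphi_\rho$. The average of $\Var V_1$ is at most $C\rho^{N+2H}$, so the average of $b\delta$ is at most $Cw^2\rho^{N/2}+b^{-1}=o(1)$. Therefore
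\begin{equation}\label{average}
\int_\Omega(1+z(x))_+\,dx\geq(1-o(1))|\Omega|.
\end{equation}

\medskip
\noindent\emph{Step 2: the peaks of $V$.}
Fix $L\geq1$. Tile $\R^N$ by a lattice of cubes $Q_j^+$ of side $(L+1)\rho$, and let $Q_j$ be the concentric cubes of side $L\rho$. The restrictions of $V$ to the $Q_j$ are independent. At most $b^Ce^{b^2/2}$ of these cubes meet $\Omega$. Let $M_j=(b/w)\|V\|_{Q_j}$, and let $x_j$ be the lexicographically first point of $Q_j$ where $|V|$ is maximal. Define the independent variables
\[
\Pi_j=\frac{(1+z(x_j))_+}{\sqrt{2\pi}\,b}\exp\Bigl(-\frac{b^2}2-t+wM_j-\frac{w^2}2\Bigr)\ind\{x_j\in\Omega,\ w/2\leq M_j\leq2w\},
\]
and put $\mu=\sum_j\E\Pi_j$.

Each $M_j$ has the law of $M=\|Z\|_{[0,L]^N}$. Integration by parts and (C) give
\[
\begin{aligned}
\E\bigl[e^{wM-w^2/2};\,w/2\leq M\leq2w\bigr]
&\sim L^N(a/v)^{N/(2H)}\int_{w/2}^{2w}we^{ws-w^2/2}\Psi(s)\,ds\\
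&\sim2\mathcal{H}L^N(a/v)^{N/(2H)}w^{N/H}.
\end{aligned}
\]
Now average $\mu$ over all translations of the lattice. The joint law of $M_j$ and of the position of $x_j$ within $Q_j$ depends neither on $j$ nor on the translation. Hence the average equals
\[
\frac{e^{-b^2/2-t}}{\sqrt{2\pi}\,b\,((L+1)\rho)^N}\;\E\bigl[e^{wM-w^2/2};\,w/2\leq M\leq2w\bigr]\int_\Omega(1+z)_+\,dx.
\]
Insert $\rho^{-N}=v^{N/(2H)}(b/w)^{N/H}$, and use \eqref{average} and \eqref{level}. We find that the lattice can be placed so that
\begin{equation}\label{mu}
\mu\geq\Bigl(\frac L{L+1}\Bigr)^Ne^{-t}-o(1).
\end{equation}
Fix this placement. We have
\begin{equation}\label{small}
0\leq\Pi_j\leq b^8e^{2w^2-b^2/2}\to0.
\end{equation}
So the variance of $\sum\Pi_j$ is $o(\mu)$, and $\mu^{-1}\sum\Pi_j\to1$ in probability.

\medskip
\noindent\emph{Step 3: discarding a few peaks.}
Let $r(x,x')=\Cov(U_1(x),U_1(x'))$. Call $j\neq j'$ \emph{neighbours} if $|r|>b^{-4}$ somewhere on $Q_j\times Q_{j'}$. We claim that each $j$ has at most $b^C$ neighbours.

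Since $r(x,x')=\Cov(U_1(x),U(x'))$, Plancherel's identity yields
\[
\int_{\R^N}r(x,x')^2\,dx'\leq(2\pi)^Nu(x)\sup\varphi_U\leq b^C.
\]
Also, $r$ is $H$-H\"older continuous with constant at most $Cb^3$. For neighbours, therefore, $|r|>b^{-4}/2$ on a product of two balls of radius $b^{-C}\leq\rho/2$. Thus the integral of $r^2$ over $Q_j^+\times Q_{j'}^+$ is at least $b^{-C}$. Its integral over $Q_j^+\times\R^N$ is at most $b^C$, and the claim follows.

Next, let $B_j$ be the event that $|V_1(x)|>\delta(x)$ for some $x\in Q_j$. Cover $Q_j$ by at most $b^C$ balls of radius $b^{-5/H}$. On each ball the standard deviation of $V_1$ varies by at most $Cb^{-5}$. By (B), the oscillation of $V_1$ on the ball exceeds $b^{-3}$ with probability at most $e^{-b^3}$. At the centre, $|V_1|$ exceeds $5w$ standard deviations with probability at most $e^{-12w^2}$. Hence $\Prob(B_j)\leq b^Ce^{-12w^2}$.

Let $I$ be the set of those $j$ for which $\Pi_j>0$, the event $B_j$ does not occur, and no neighbour $j'$ has $M_{j'}\geq w/2$. This set is determined by $V$, and no two of its elements are neighbours. By (C), $\Prob\{M\geq w/2\}\leq e^{-w^2/9}$. Independence and \eqref{small} give
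\[
\E\sum_{j\notin I}\Pi_j\leq\mu\,b^Ce^{-w^2/9}+b^Ce^{2w^2-12w^2}=o(\mu).
\]
Consequently,
\begin{equation}\label{lln}
\mu^{-1}\sum_{j\in I}\Pi_j\to1\quad\text{in probability}.
\end{equation}

\medskip
\noindent\emph{Step 4: comparison with independent variables.}
Condition on $V$, and let $\epsilon_j$ be the sign of $V(x_j)$. The event in \eqref{goal} implies
\[
\epsilon_jU_1(x_j)\leq t_j:=b+\frac{t-wM_j}{b}+\delta(x_j),\qquad j\in I.
\]
The variables on the left are jointly Gaussian, with covariances at most $b^{-4}$ and variances
\[
u_j=1+\frac{2z(x_j)+2b\delta(x_j)-w^2}{b^2}\geq\frac12.
\]
Let $\eta$ and $\eta_j$ be independent standard normal variables. By Slepian's inequality \cite{Lif}, the probability of the above inequalities can only increase if $\epsilon_jU_1(x_j)$ is replaced by $(u_j-b^{-4})^{1/2}\eta_j+b^{-2}\eta$. So it is at most
\[
\Prob\{\eta<-\sqrt b\}+\prod_{j\in I}(1-q_j),\qquad q_j=\Prob\Bigl\{\eta_j>\frac{t_j+b^{-3/2}}{\sqrt{u_j-b^{-4}}}\Bigr\}.
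\]
Suppose that $-1<z(x_j)\leq w^2$. Then $z(x_j)$, $b\delta(x_j)$ and $wM_j$ are all $O(w^2)$, and uniformly in $j$,
\[
\frac{(t_j+b^{-3/2})^2}{2(u_j-b^{-4})}=\frac{b^2}2+t-wM_j+\frac{w^2}2-z(x_j)+o(1).
\]
The normal tail asymptotics and $e^z\geq1+z$ give $q_j\geq(1-o(1))\Pi_j$. If $z(x_j)>w^2$, we decrease $u_j$ to the value corresponding to $z(x_j)=w^2$. This decreases $q_j$, and the same bound follows because $e^{w^2}\geq b^8\geq1+z(x_j)$.

By \eqref{lln} and \eqref{mu}, the probability \eqref{goal} is therefore at most
\[
o(1)+\E\exp\Bigl(-(1-o(1))\sum_{j\in I}\Pi_j\Bigr)\leq\exp\Bigl(-\Bigl(\frac L{L+1}\Bigr)^Ne^{-t}\Bigr)+o(1),
\]
uniformly in $E$. Letting $L\to\infty$ proves \eqref{lower}.

\medskip
\noindent\emph{Step 5: the mean.}
Let $X=b(\|R_p\|_D/\sigma_p-b)$ for an arbitrary representation. The distribution function $F$ of $X$ is log-concave, since Gaussian measures are log-concave. Fix $t<0$ so that $\epsilon=2\exp(-e^{-t})<1/(2e)$. For large $p$ we have $F(t)\leq\epsilon$, so $X$ has a median $t+d$ with $d>0$. Log-concavity gives $F(t-s)\leq\epsilon e^{-s/d}$ for $s\geq0$. Thus
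\[
\E(t-X)_+\leq\epsilon d\leq2\epsilon\,\E(X-t)_+.
\]
The Gumbel law has mean $\gamma$, so \eqref{lower} and Fatou's lemma give $\E(X-t)_+\geq\gamma-t-o(1)$, uniformly over representations. Hence $\E X\geq\gamma-2\epsilon(\gamma-t)-o(1)$. Let $t\to-\infty$ and use $(\E\|R_p\|_D^2)^{1/2}\geq\E\|R_p\|_D$. This completes the proof of Theorem~\ref{th1}.

\section{Proof of Theorem~\ref{th2}}\label{s2}

Say that random variables $M_p\geq0$ have \emph{property} (G) if the variables $X_p=b_p(M_p/\sigma_p-b_p)$ satisfy
\[
\liminf_{p\to\infty}\Prob\{X_p\leq t\}\geq\exp(-e^{-t})\quad(t\in\R),\qquad\Prob\{X_p>t\}\leq Ce^{-t/C}\quad(t\geq0),
\]
the second bound being required for large $p$. In that case, for every fixed $t$,
\[
\E M_p^2/\sigma_p^2\leq b_p^2+2\,\E\max(X_p,t)+o(1).
\]
Letting $t\to-\infty$ after $p\to\infty$, we get $(\E M_p^2)^{1/2}\leq\sigma_p(b_p+(\gamma+o(1))/b_p)$. In view of Theorem~\ref{th1}, if $\|R_p\|_D$ has property (G), then \eqref{first}, \eqref{third} and \eqref{gumbel} all hold.

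Property (G) passes to stochastically smaller variables, and survives multiplication by $1+o(1/\log p)$. By (B), it also survives the addition of $\|\eta_p\|_D$, where $\eta_p$ are Gaussian fields with $\E\|\eta_p\|_D=o(\sigma_p/b_p)$.

The model for an optimal error is the stationary field
\[
Y_\Lambda(x)=\int_{|k|>\Lambda}e^{i(k,x)}\sqrt{\varphi(k)}\,d\hat W(k).
\]

\begin{lemma}\label{model}
If $\Lambda=\Lambda_p(1+o(1/\log p))$, then $\|Y_\Lambda\|_D$ has property \textup{(G)}.
\end{lemma}

\begin{proof}
The field $Y_\Lambda$ has the law of $\sigma(\Lambda)Z(\Lambda x)$, where now $Z=Y_1/\sigma(1)$. The covariance of $Z$ is $1-a|x|^{2H}+O(|x|^2)$. Since $D$ is compact, $\Lambda D$ is covered by $n\sim\Lambda_p^N|D|$ translates of the unit cube $Q$. Royen's correlation inequality \cite{Roy} states that symmetric convex events are positively correlated under a centred Gaussian measure. It gives
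\[
\Prob\{\|Y_\Lambda\|_D\leq\sigma(\Lambda)u\}\geq(1-\Prob\{\|Z\|_Q>u\})^n.
\]
Take $u=b_p+t/b_p$. By (C) and \eqref{level}, the right hand side tends to $\exp(-e^{-t})$. For all $t\geq0$ it is at least $1-C(1+t)^{N/H}e^{-t}$. Finally, $\sigma(\Lambda)/\sigma_p=1+o(1/\log p)$.
\end{proof}

It remains to capture the frequencies below $\Lambda_p$ with about $p$ variables, in a nested way. The dimension count is the familiar one for band-limited functions; compare Landau \cite{Lan}. Put
\[
\lambda_n=n^{10},\qquad A_n=\{\lambda_{n-1}<|k|\leq\lambda_n\},\qquad G_n=Y_{\lambda_{n-1}}-Y_{\lambda_n}\quad(n\geq2).
\]
Below, $q$ is an arbitrarily large exponent, on which constants may depend.

Cover $D$ by the cubes $Q$ of a lattice of side $n^{-5}$ that meet $D$. There are at most $n^{5N}|D^{\varepsilon_n}|$ of them, where $\varepsilon_n=2\sqrt Nn^{-5}$. For each $Q$ choose a smooth function $\psi_Q$ that equals $1$ on $Q$, is supported in the concentric cube of side $h=n^{-5}+n^{-7}$, and has derivatives of order $q$ bounded by $Cn^{7q}$. On the larger cube, the Fourier coefficient of $\psi_Q(x)e^{i(k,x)}$ at $\kappa\in(2\pi/h)\mathbb{Z}^N$ is $O((n^7/|k-\kappa|)^q)$.

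Retain those $\kappa$ that lie within distance $n^8$ of $A_n$. For $k\in A_n$, the moduli of the other coefficients sum to $O(n^{3N-q})$. The annulus $A_n$ has width of order $n^9$, so the number of retained $\kappa$ is $(h/2\pi)^N|A_n|(1+O(1/n))$.

Let $E_n$ be spanned by the real and imaginary parts of the retained Fourier coefficients of all the fields $\psi_QG_n$. The coefficients at $\pm\kappa$ are conjugate. Therefore
\[
\dim E_n\leq(2\pi)^{-N}|D^{\varepsilon_n}|\,|A_n|(1+O(1/n)),\qquad\sup_D\Var P_{E_n}^\perp G_n=O(n^{-q}).
\]

The lowest frequencies need greater accuracy. Put $n_*=\lfloor\sqrt n\rfloor$ and
\[
\xi^{(n)}=\xi-Y_{\lambda_{n_*}}+Y_{\lambda_{n_*}}(0).
\]
The frequencies of this field satisfy $|k|\leq n^5$. For such $k$ and $x\in D$, the Taylor polynomial of $e^{i(k,x)}$ of degree $\lceil Cn^5\rceil$ has an error at most $C|k|e^{-n}$. Let $F_n$ be spanned by $Y_{\lambda_{n_*}}(0)$ and the Taylor coefficients of $\xi^{(n)}$ at zero up to this degree. Then $\dim F_n=O(n^{5N})$ and $\sup_D\Var P^\perp_{F_n}\xi^{(n)}=O(n^{-q})$.

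The spaces $\mathcal{E}_n=\sum_{2\leq j\leq n}(E_j+F_j)$ increase, and
\[
\dim\mathcal{E}_n\leq(2\pi)^{-N}\omega|D|\lambda_n^N(1+\delta_n),\qquad0\leq\delta_n\to0.
\]
Under \eqref{boundary} we may take $\delta_n=o(1/\log n)$. Since $Y_{\lambda_{n_*}}(0)\in\mathcal{E}_n$, we have
\[
P^\perp_{\mathcal{E}_n}\xi=P^\perp_{\mathcal{E}_n}Y_{\lambda_n}+\eta_n,\qquad\eta_n=P^\perp_{\mathcal{E}_n}\Bigl(\xi^{(n)}+\sum_{n_*<j\leq n}G_j\Bigr).
\]
The variance of $\eta_n$ on $D$ is $O(n^{-q})$ for every $q$, and its increments have variance at most $|x-y|^{2H}$. By (B), $\E\|\eta_n\|_D=O(n^{-q})$ for every $q$.

Choose an orthonormal sequence $\xi_1,\xi_2,\dots$ such that each $\mathcal{E}_n$ is spanned by an initial segment, and put $f_j(x)=\E\xi(x)\xi_j$. The series $\sum f_j\xi_j$ converges to $\xi$ in mean square at each point of $D$. By the It\^o--Nisio theorem it is a representation; see \cite[Corollary~1]{LP}.

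Given $p$, let $n$ be the largest integer with $\lambda_n^N(1+\delta_n)<\Lambda_p^N$. Then $\dim\mathcal{E}_n<p$, so $R_p$ is a projection of $P^\perp_{\mathcal{E}_n}\xi$. Under \eqref{boundary} we have $\lambda_n=\Lambda_p(1+o(1/\log p))$. Hence $\|R_p\|_D$ has property (G), by (A) and Lemma~\ref{model}.

For an arbitrary $D$ we still have $\lambda_n=\Lambda_{p'}(1+O(1/p'))$ for some integer $p'\sim p$. The same argument gives $(\E\|R_p\|^2_D)^{1/2}\leq(1+o(1))\sigma_{p'}b_{p'}\sim\sigma_pb_p$. Together with Theorem~\ref{th1}, this is \eqref{first}, and Theorem~\ref{th2} is proved.

\medskip
We record two special cases. For the Brownian motion on $[0,1]$ we have $K=\pi^{-2}$ and $\mathcal{H}=1$, so
\[
l_p^2=\frac2{\pi^2p}\Bigl(\log p+\frac12\log\log p+\frac32\log\pi+\gamma+o(1)\Bigr).
\]
Thus the best series beats the best method based on $p$ point values by the asymptotic factor $2/\pi$. For L\'evy's Brownian motion on the unit disc ($N=2$, $H=1/2$) we have $K=1/(2\pi)$, and $l_p\sim p^{-1/4}(\tfrac12\log p)^{1/2}$.

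\section{Proof of Theorem~\ref{th3}}\label{s3}

Let $D=\mathcal{B}$ and $\alpha=H+N/2$. Every rearrangement of a representation is a representation \cite[Lemma~1]{LP}. Put
\[
T_\Lambda(x)=\sum_{j_{mn}>\Lambda}\ \sum_l\tau_{mn}g_m(j_{mn}|x|)S^l_m(x/|x|)\,\xi^l_{mn}.
\]
The terms of \eqref{mal} with $j_{mn}>\Lambda$ sum to $T_\Lambda-T_\Lambda(0)$. In particular, the increments of $T_\Lambda$ have variance at most $|x-y|^{2H}$.

We compare $T_\Lambda$ with $Y_\Lambda$ by means of the quadrature formula of Frappier and Olivier \cite{FO}, in the form due to Grozev and Rahman \cite{GR}. Let $\nu>-1$, and let $F$ be an even entire function of exponential type at most $2$ such that $F(\lambda)=O(\lambda^{-2\nu-2-\varepsilon})$ as $\lambda\to+\infty$, for some $\varepsilon>0$. Then
\begin{equation}\label{quad}
\int_0^\infty\lambda^{2\nu+1}F(\lambda)\,d\lambda=\sum_{j>0:\ J_\nu(j)=0}\frac{2j^{2\nu}}{J_{\nu+1}^2(j)}F(j).
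\end{equation}

\begin{lemma}\label{interior}
For large $s$ there are numbers $\epsilon_s\geq0$, with $\epsilon_s=O(s^{-q})$ for every $q$, that have the following property. On the ball $|x|\leq1-s/(2\Lambda)$, the covariance of $T_\Lambda$ is dominated, in the sense of \textup{(A)}, by that of the stationary field with spectral density
\begin{equation}\label{majorant}
\left[(1+\epsilon_s)\ind_{|k|>\Lambda(1-s^{-1/2})}+\epsilon_s\min(|k/\Lambda|^4,1)\right]\varphi(k).
\end{equation}
\end{lemma}

\begin{proof}
Take an even Schwartz function $\psi\geq0$ on $\R$, of integral $1$, whose Fourier transform is supported in $[-1/2,1/2]$. Let $f_s$ be the convolution of $s\psi(s\,\cdot)$ with the indicator of $\{|\lambda|\leq1-s^{-1/2}/2\}$. Then $0\leq f_s\leq1$. For every $q$, we have $f_s=O(s^{-q})$ on $|\lambda|\geq1$, while $1-f_s$ and $f_s''$ are $O(s^{-q})$ on $|\lambda|\leq1-s^{-1/2}$. Put
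\[
\chi(\lambda)=\left(\frac{f_s(0)-f_s(\lambda/\Lambda)}{f_s(0)-\sup_{|u|\geq1}f_s(u)}\right)^2.
\]
This is an even entire function of type at most $s/\Lambda$, with a zero of order at least four at the origin. On the real line, $\chi(\lambda)\geq\ind_{|\lambda|\geq\Lambda}$. For suitable $\epsilon_s$, $\chi(|k|)$ is at most the bracket in \eqref{majorant}.

The function $g_m$ is entire of type $1$, is bounded on $\R$, has the parity of $m$, and vanishes to order $m$ at zero. So, for $r,r'\leq1-s/(2\Lambda)$, formula \eqref{quad} applies with $\nu=\nu_m$ to
\[
F(\lambda)=\chi(\lambda)g_m(r\lambda)g_m(r'\lambda)\lambda^{-2|m-1|-2}.
\]
It gives
\begin{equation}\label{exact}
\sum_n\frac{w_{mn}\chi(j_{mn})}{j_{mn}^{1+2H}}\,g_m(rj_{mn})g_m(r'j_{mn})=\int_0^\infty\frac{\chi(\lambda)}{\lambda^{1+2H}}\,g_m(r\lambda)g_m(r'\lambda)\,d\lambda.
\end{equation}
Take $r=|x|$ and $r'=|y|$, multiply by $c(N\omega)^2S^l_m(x/|x|)S^l_m(y/|y|)$, and sum over $m$ and $l$. The left hand side dominates the covariance of $T_\Lambda$. On the right we use the addition theorem (see \cite[Section~2]{Mal})
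\[
g_0(\lambda|x-y|)=N\omega\sum_{m,l}g_m(\lambda|x|)g_m(\lambda|y|)S^l_m(x/|x|)S^l_m(y/|y|).
\]
It turns the right hand side into $\int e^{i(k,x-y)}\chi(|k|)\varphi(k)\,dk$.
\end{proof}

Near the boundary sphere the variance of $T_\Lambda$ may exceed $\sigma^2(\Lambda)$. The sphere has dimension $N-1$, so we can afford any factor smaller than $N/(N-1)$.

\begin{lemma}\label{variance}
We have $\sup_{\mathcal{B}}\Var T_\Lambda\leq(\beta+o(1))\sigma^2(\Lambda)$ as $\Lambda\to\infty$, where $\beta=1+\frac1{2(N-1)}$ if $N\geq2$, and $\beta$ is a finite constant if $N=1$.
\end{lemma}

\begin{proof}
It suffices to consider sequences of $\Lambda$ and $r=|x|$ along which $\Lambda(1-r)$ has a limit $d\in[0,\infty]$. If $d=\infty$, Lemma~\ref{interior} with $s=2\Lambda(1-r)$ gives the bound $(1+o(1))\sigma^2(\Lambda)$. Let $d<\infty$. Since $\sum_l(S^l_m)^2=h(m,N)/(N\omega)$,
\[
\Var T_\Lambda(x)=cN\omega\sum_mh(m,N)v_m,\qquad v_m=\sum_{n:\,j_{mn}>\Lambda}\frac{w_{mn}\,g_m(rj_{mn})^2}{j_{mn}^{1+2H}}.
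\]

We use Debye's formula. For each $\varepsilon>0$, uniformly in $-1<\nu\leq(1-\varepsilon)z$ as $z\to\infty$,
\[
J_\nu(z)=\sqrt{\frac2{\pi z\sin\vartheta}}\,(\cos\Theta+o(1)),\qquad\vartheta=\arccos\frac\nu z,\quad\Theta=z\sin\vartheta-\nu\vartheta-\frac\pi4.
\]
The uniformity follows from the error bound for the Liouville--Green approximation \cite[Chapter~6]{Olv}, which here is $O(1/z)$.

Note that $\partial_\nu\Theta=-\vartheta$ and $\partial_z\Theta=\sin\vartheta$. At a zero $j=j_{mn}$ in this range we have $\cos\Theta=o(1)$, and hence $w_{mn}\sim\pi/\sin\vartheta$. By Sturm's comparison theorem, also $j_{m,n+1}-j_{mn}\sim\pi/\sin\vartheta$. Thus the $w_{mn}$ are asymptotically the weights of a Riemann sum. For $m\geq1$, the Bessel function in $g_m$ has order $\nu_m+\alpha$. So, for $j=O(\Lambda)$,
\begin{equation}\label{phase}
g_m(rj)^2=\frac{C_N}{j^{N-1}\sin\vartheta}\Bigl(2\sin^2\bigl(\alpha\vartheta+(1-r)j\sin\vartheta\bigr)+o(1)\Bigr),
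\end{equation}
where $C_N=2^{N-2}\Gamma(N/2)^2/\pi$.

For $m\leq\Lambda/4$ and all $j_{mn}>\Lambda$, Debye's formula gives $g_m(rj_{mn})^2\leq Cj_{mn}^{1-N}$ and $w_{mn}\leq C(j_{m,n+1}-j_{mn})$. Therefore $v_m\leq C\Lambda^{1-2\alpha}$. This settles the case $N=1$, and from now on $N\geq2$.

For $m\geq1$, \eqref{exact} also holds with $\chi=1$ and $r=r'\leq1$. Let $\bar v_m$ be the sum defining $v_m$, extended over all $n$. The Weber--Schafheitlin integral \cite[Section~13.41]{Wat} gives, as $m\to\infty$ and $r\to1$,
\begin{equation}\label{total}
\bar v_m=\frac{\pi C_Nr^{2H}\,\Gamma(2\alpha-1)\Gamma(m-H)}{2^{2\alpha-1}\Gamma(\alpha)^2\,\Gamma(m+N+H-1)}\sim C_N\int_0^\infty(m^2+\kappa^2)^{-\alpha}\,d\kappa.
\end{equation}
Combining the two estimates, we have for all $m$
\begin{equation}\label{dominated}
\Lambda^{2\alpha-1}v_m\leq C(1+m/\Lambda)^{1-2\alpha}.
\end{equation}

Fix $\eta>0$ and let $m=\lfloor\eta\Lambda\rfloor$. Write $\eta+i\kappa=\lambda e^{i\vartheta}$ for $\kappa>0$. The function $(\eta-i\kappa)^{-2\alpha}e^{2id\kappa}$ is analytic and $O(|\kappa|^{-2\alpha})$ in the upper half-plane, so its integral over $\R$ vanishes. In other words,
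\[
\int_0^\infty\lambda^{-2\alpha}\cos(2\alpha\vartheta+2d\kappa)\,d\kappa=0.
\]
Hence \eqref{total} can be written as
\[
\Lambda^{2\alpha-1}\bar v_m\to C_N\int_0^\infty\lambda^{-2\alpha}\bigl(1-\cos(2\alpha\vartheta+2d\kappa)\bigr)\,d\kappa.
\]
Suppose that $\eta+\varepsilon<1$, and consider the terms of $\Lambda^{2\alpha-1}\bar v_m$ with $\eta+\varepsilon\leq j_{mn}/\Lambda\leq1$. By \eqref{phase} and $d\lambda/\kappa=d\kappa/\lambda$, their sum converges to the part of this integral where $\eta+\varepsilon\leq\lambda\leq1$. These terms do not occur in $v_m$, and all terms are nonnegative. Letting $\varepsilon\to0$, we obtain
\[
\limsup\Lambda^{2\alpha-1}v_m\leq C_N\int_{\kappa>0,\ \lambda>1}\lambda^{-2\alpha}\bigl(1-\cos(2\alpha\vartheta+2d\kappa)\bigr)\,d\kappa.
\]
For $\eta\geq1$ the same bound follows from $v_m\leq\bar v_m$.

Now sum over $m$, using $h(m,N)\sim2m^{N-2}/(N-2)!$, the bound \eqref{dominated} and Fatou's lemma. Put $\mathcal{Z}=\int_{-\pi/2}^{\pi/2}\cos^{N-2}\vartheta\,d\vartheta$. The duplication formula gives $2C_N/(N-2)!=2/\mathcal{Z}$. Passing to the polar coordinates $(\lambda,\vartheta)$ in the $(\eta,\kappa)$-plane, we arrive at
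\[
\limsup\frac{\Var T_\Lambda(x)}{\sigma^2(\Lambda)}\leq2H\int_1^\infty\lambda^{-1-2H}\bigl(1-\phi(2d\lambda)\bigr)\,d\lambda\leq1+\sup_{s\geq0}|\phi(s)|,
\]
where
\[
\phi(s)=\frac1{\mathcal{Z}}\int_{-\pi/2}^{\pi/2}\cos^{N-2}\vartheta\;e^{i(2\alpha\vartheta+s\sin\vartheta)}\,d\vartheta.
\]

In the half-strip above $[-\pi/2,\pi/2]$ we have $|e^{is\sin\vartheta}|\leq1$, and the integrand decays exponentially. So the contour may be moved to the rays $\pm\pi/2+iy$, $y\geq0$. Since $2\alpha>N$,
\[
|\phi(s)|\leq\frac2{\mathcal{Z}}\int_0^\infty e^{-Ny}\sinh^{N-2}y\,dy=\frac{2^{2-N}}{\mathcal{Z}(N-1)}.
\]
Finally, $\cos\vartheta\geq1/2$ for $|\vartheta|\leq\pi/3$. Hence $\mathcal{Z}\geq2^{2-N}\cdot2\pi/3$, and $|\phi(s)|<1/(2(N-1))$.
\end{proof}

Put $\Lambda=\Lambda_p-\Lambda_p^{2/3}$. We claim that $\|T_\Lambda\|_{\mathcal{B}}$ has property (G). By Lemma~\ref{variance}, we can fix $\varepsilon\in(0,1)$ with
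\begin{equation}\label{room}
\beta\,(N-1+(N+1)\varepsilon)<N.
\end{equation}

On the ball $|x|\leq1-\Lambda^{\varepsilon-1}$, apply Lemma~\ref{interior} with $s=2\Lambda^\varepsilon$. The field with density \eqref{majorant} is the sum of $\sqrt{1+\epsilon_s}\,Y_{\Lambda(1-s^{-1/2})}$ and a second field. By (B), the expected norm of the second field is $O(\Lambda^{-q})$ for every $q$. By (A) and Lemma~\ref{model}, the norm of $T_\Lambda$ on this ball has property (G).

The remaining layer $\mathcal{L}$ is covered by $n\leq C\Lambda^{N-1+(N+1)\varepsilon}$ balls of radius $\Lambda^{-1-\varepsilon}$ with centres in $\mathcal{L}$. Bound the values at the centres by Lemma~\ref{variance}, and the oscillations on the balls by (B). This gives
\[
\E\|T_\Lambda\|_{\mathcal{L}}\leq\sigma(\Lambda)\sqrt{2(\beta+o(1))\log(2n)}+C\Lambda^{-H(1+\varepsilon)}\sqrt{\log\Lambda}.
\]
As $b_p^2\sim2N\log\Lambda$, \eqref{room} shows that this is at most $(1-\delta)\sigma_pb_p$ for some fixed $\delta>0$. By (B),
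\[
\Prob\{\|T_\Lambda\|_{\mathcal{L}}>\sigma_p(b_p+t/b_p)\}\leq e^{-(b_p^2+t)/C}
\]
for $t\geq-\delta b_p^2/2$. The claim follows.

Next we count the terms with $j_{mn}\leq\Lambda$. The Dirichlet eigenvalues of the Laplacian in $\mathcal{B}$ are the squares of the positive zeros of the functions $J_{m+N/2-1}$, with multiplicities $h(m,N)$. By Weyl's bracketing with cubes of side $\Lambda^{-1/2}$, at most $(2\pi)^{-N}\omega^2\Lambda^N(1+O(\Lambda^{-1/2}))$ of them lie in $[0,\Lambda^2]$.

The zeros of $J_\nu$ increase with $\nu>-1$, exceed $\nu$, and interlace with those of $J_{\nu+1}$ \cite[Chapter~15]{Wat}. So $J_{\nu_m}$ has at most $\lceil\alpha\rceil$ more zeros in $(0,\Lambda]$ than $J_{m+N/2-1}$, and has none if $m>\Lambda+2$. The total discrepancy is $O(\Lambda^{N-1})$. Since $p=(2\pi)^{-N}\omega^2\Lambda_p^N$, fewer than $p-1$ terms have $j_{mn}\leq\Lambda$ when $p$ is large.

Hence the tail $R_p$ of the ordered series \eqref{mal} is a projection of $T_\Lambda-T_\Lambda(0)$. By (A), the claim and Lemma~\ref{variance},
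\[
(\E\|R_p\|^2_{\mathcal{B}})^{1/2}\leq(\E\|T_\Lambda\|_{\mathcal{B}}^2)^{1/2}+(\Var T_\Lambda(0))^{1/2}\leq\sigma_p(b_p+O(1)).
\]
With Theorem~\ref{th1}, this proves \eqref{first}.

The random constant $T_\Lambda(0)$ is too large for the finer statements, and we remove it by a Helmert transformation. Put $A_n=\sum_{k\geq n}\tau_{0k}\xi^1_{0k}$ and
\[
\zeta_0=\frac{A_1}{\sqrt{\theta_1}},\qquad\zeta_n=\frac{\theta_{n+1}\xi^1_{0n}-\tau_{0n}A_{n+1}}{\sqrt{\theta_n\theta_{n+1}}}\quad(n\geq1).
\]
The variable $\zeta_n$ has unit variance, lies in the span of $A_n$ and $A_{n+1}$, and is orthogonal to $A_1,\dots,A_n$. So $\zeta_0,\dots,\zeta_n$ form an orthonormal basis of the span of $\xi^1_{01},\dots,\xi^1_{0n},A_{n+1}$.

The covariances of the radial part of \eqref{mal} with the $\zeta_n$ are exactly the coefficients in \eqref{recentred}. Thus the recentred series is a representation. The span of its first $p-1$ variables contains $T_\Lambda(0)$ and all $\xi^l_{mn}$ with $j_{mn}\leq\Lambda$. Its tail $R_p$ is therefore a projection of $T_\Lambda$, and $\|R_p\|_{\mathcal{B}}$ has property (G). This completes the proof of Theorem~\ref{th3}.

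\begin{thebibliography}{99}

\bibitem{AL} A.~Ayache and W.~Linde, Approximation of Gaussian random fields: general results and optimal wavelet representation of the L\'evy fractional motion, \emph{J. Theoret. Probab.} \textbf{21} (2008), 69--96.

\bibitem{AT} A.~Ayache and M.~S.~Taqqu, Rate optimality of wavelet series approximations of fractional Brownian motion, \emph{J. Fourier Anal. Appl.} \textbf{9} (2003), 451--471.

\bibitem{DvZ1} K.~Dzhaparidze and H.~van Zanten, A series expansion of fractional Brownian motion, \emph{Probab. Theory Related Fields} \textbf{130} (2004), 39--55.

\bibitem{DvZ2} K.~Dzhaparidze and H.~van Zanten, Optimality of an explicit series expansion of the fractional Brownian sheet, \emph{Statist. Probab. Lett.} \textbf{71} (2005), 295--301.

\bibitem{FO} C.~Frappier and P.~Olivier, A quadrature formula involving zeros of Bessel functions, \emph{Math. Comp.} \textbf{60} (1993), 303--316.

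\bibitem{GR} G.~R.~Grozev and Q.~I.~Rahman, A quadrature formula with zeros of Bessel functions as nodes, \emph{Math. Comp.} \textbf{64} (1995), 715--725.

\bibitem{HPS} J.~H\"usler, V.~Piterbarg and O.~Seleznjev, On convergence of the uniform norms for Gaussian processes and linear approximation problems, \emph{Ann. Appl. Probab.} \textbf{13} (2003), 1615--1653.

\bibitem{KL} T.~K\"uhn and W.~Linde, Optimal series representation of fractional Brownian sheets, \emph{Bernoulli} \textbf{8} (2002), 669--696.

\bibitem{Lan} H.~J.~Landau, Necessary density conditions for sampling and interpolation of certain entire functions, \emph{Acta Math.} \textbf{117} (1967), 37--52.

\bibitem{LY} P.~Li and S.-T.~Yau, On the Schr\"odinger equation and the eigenvalue problem, \emph{Comm. Math. Phys.} \textbf{88} (1983), 309--318.

\bibitem{LL} W.~V.~Li and W.~Linde, Approximation, metric entropy and small ball estimates for Gaussian measures, \emph{Ann. Probab.} \textbf{27} (1999), 1556--1578.

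\bibitem{Lif} M.~A.~Lifshits, \emph{Gaussian Random Functions}, Kluwer, Dordrecht, 1995.

\bibitem{LP} H.~Luschgy and G.~Pag\`es, Expansions for Gaussian processes and Parseval frames, \emph{Electron. J. Probab.} \textbf{14} (2009), 1198--1221.

\bibitem{MW} V.~E.~Maiorov and G.~W.~Wasilkowski, Probabilistic and average linear widths in $L_\infty$-norm with respect to $r$-fold Wiener measure, \emph{J. Approx. Theory} \textbf{84} (1996), 31--40.

\bibitem{Mal} A.~Malyarenko, An optimal series expansion of the multiparameter fractional Brownian motion, \emph{J. Theoret. Probab.} \textbf{21} (2008), 459--475; arXiv:math/0411539.

\bibitem{Nd} M.~Ndaoud, Harmonic analysis meets stationarity: a general framework for series expansions of special Gaussian processes, arXiv:1810.11850.

\bibitem{Olv} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{Pit} V.~I.~Piterbarg, \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}, American Mathematical Society, Providence, 1996.

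\bibitem{Rit} K.~Ritter, Approximation and optimization on the Wiener space, \emph{J. Complexity} \textbf{6} (1990), 337--364.

\bibitem{Roy} T.~Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} \textbf{48} (2014), 139--145.

\bibitem{Wat} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
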